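\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uhp}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\Res}{Res}

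\title{Deformation quantization in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Kontsevich's star product, a graph with $n$ internal nodes is weighted by a $2n$-dimensional integral. These integrals can be computed one at a time by an algorithm of Banks--Panzer--Pym, but formulae have been available only for special families of graphs. For the logarithmic propagator we give a formula that holds for every graph: the weight is a regularized $n$-fold series with terms $m/(N_1\cdots N_n)$, where $m$ is an explicit signed count of forests. Summing over graphs, we write the whole star product in terms of the resolvents of one explicit operator on a Fock space, with no graphs or integrals left. The proof opens the upper half plane into a slit plane, where half of the integrations become residues. Finally, we show that evaluating the weights is $\#\mathsf{P}$-hard, for both the logarithmic and the harmonic propagator.
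\end{abstract}

\section{Overview}

Kontsevich's quantization of a Poisson structure on $\R^d$ is a star product whose terms are indexed by directed graphs $\Gamma$ \cite{Kon03}. A graph at order $\hbar^n$ has $n$ internal nodes and two external nodes $A,B$. It contributes a bidifferential operator, which can be read off from the graph, times a number $c_\Gamma$, which is an integral over configurations of $n$ points in the upper half plane. The integrand depends on a propagator. The two standard choices are the original \emph{harmonic} one and the \emph{logarithmic} one, which was proposed in \cite{Kon99} and justified by Alekseev--Rossi--Torossian--Willwacher \cite{ARTW16}.

The numbers $c_\Gamma$ are the only part of the construction that is not combinatorial, and much work has gone into evaluating them. Formulae were found for Bernoulli graphs \cite{Kat00} and for wheels \cite{Mer08,VdB09}. Banks--Panzer--Pym proved that the logarithmic weights at order $\hbar^n$ are integer combinations of normalized multiple zeta values (MZVs) of weight at most $n$ \cite{BPP20}. Their proof is an algorithm, which removes one point at a time by constructing single-valued polylogarithmic primitives. Ritland found a family of graphs, built from a single ladder rung by adding wedges and taking joins, whose weights can be written down directly. He deduced that the weights span all normalized MZVs \cite{Rit24}, and Baba has since refined this result using the same family \cite{Bab26}. To our knowledge, there has been no formula for the weight of a general graph other than its definition.

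Our first result is such a formula. An \emph{ordering} is a list $\sigma=(\sigma_0,\dots,\sigma_n)$ of the $n$ internal nodes together with $B$. Given $\sigma$ and $N=(N_1,\dots,N_n)\in\Z^n$, put $N_0=N_{n+1}=0$ and give the node $\sigma_k$ the \emph{charge}
\[
q(\sigma_k)=N_{k+1}-N_k .
\]
Definition \ref{def:m} attaches to these data an integer $m_\Gamma(\sigma,N)$. It is a signed count of at most $4^n$ forests, and it depends on $N$ only through the signs of sums of charges.

\begin{theorem}\label{thm:series}
For every Kontsevich graph $\Gamma$ with $n\ge1$ internal nodes, the logarithmic weight is
\[
c_\Gamma=\frac{1}{(-2\pi i)^n}\,\lim_{\delta\to0^+}\,\lim_{r\to1^-}\,\sum_{\sigma}\ \sum_{N_1,\dots,N_n\ge1}\frac{m_\Gamma(\sigma,N)}{N_1\cdots N_n}\;r^{N_1+\dots+N_n}\,e^{2\pi i\delta q(B)} .
\]
\end{theorem}

The two limits only prescribe how to sum the series $\sum m_\Gamma/(N_1\cdots N_n)$, and they can be dropped whenever it converges absolutely. Proposition \ref{prop:residue} rewrites the result in terms of finitely many $n$-dimensional integrals of explicit logarithmic forms. This gives a geometric reason why a $2n$-dimensional integral produces MZVs of weight only $n$, a phenomenon that is established in \cite{BPP20} by an asymptotic analysis of polylogarithms.

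The sum over graphs can then be carried out as well. Let $\cF$ be the Fock space over $C^\infty(\R^d)$ of even free fields $\gamma^a,\beta_a$ and odd free fields $\theta^a,\psi_a$, defined by elementary formulae in Section \ref{sec:fock}. It is graded by an energy operator $E$, and its energy zero part is $C^\infty(\R^d)$, with projection $\pr_0$. Let $S_r$ be $r^E/E$ in positive energy and $0$ in energy zero. For a bivector field $\Pi$ and a function $g$, put
\begin{equation}\label{eq:H}
\begin{aligned}
H&=[z^0]\ \no{\Big(\Pi^{ab}(\gamma(z))\,\beta_a(z)+(\partial_c\Pi^{ab})(\gamma(z))\,\theta^c(z)\big(\psi_a(z)-\psi_a(1)\big)\Big)\beta_b(1)},\\
\hat g(z)&=\no{g(\gamma(z))},
\end{aligned}
\end{equation}
where $[z^0]$ takes the constant term and the colons denote normal ordering.

\begin{theorem}\label{thm:operator}
The logarithmic star product of $\Pi$ is, to all orders in $\hbar$,
\[
f\star g=\lim_{\delta\to0^+}\,\lim_{r\to1^-}\ \pr_0\Big(1-\frac{\hbar}{2\pi i}HS_r\Big)^{-1}\,\hat g(e^{2\pi i\delta})\,\Big(1-\frac{\hbar}{2\pi i}S_rH\Big)^{-1}f .
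\]
\end{theorem}

Thus deformation quantization takes the form of Rayleigh--Schr\"odinger perturbation theory for the operator $E-\frac{\hbar}{2\pi i}H$. The formula for $H$ has rational coefficients, and the MZVs come from the energy denominators.

The formula of Theorem \ref{thm:series} involves exponentially many forests and orderings. Our last result shows that no efficient general formula should be expected, for either propagator.

\begin{theorem}\label{thm:hard}
For both the harmonic and the logarithmic propagator, the following problem is $\#\mathsf{P}$-hard under polynomial-time Turing reductions: given $\Gamma$ and an integer $k$ in unary, compute $c_\Gamma$ to within $2^{-k}$. This holds even for graphs without directed cycles.
\end{theorem}

\subsection{Overview of the proof}

The logarithmic propagator of an edge $v\to u$ is $\frac1{2\pi i}\dlog\frac{z_v-z_u}{w_v-z_u}$ with $w_v=\bar z_v$. We treat $w_v$ as an independent variable and put
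\[
z_v=e^{\tau_v+i\pi s\varphi_v},\qquad w_v=e^{\tau_v+i\pi(s-2)\varphi_v},\qquad \tau_v\in\R,\quad 0<\varphi_v<1 .
\]
For $s=1$ this is the usual domain of integration. As $s$ increases to $2$, the upper half plane opens into the plane slit along $\R_{>0}$, and the lower half plane collapses onto the slit. The collapse is harmless because the integrand has no poles along $w_v=w_u$. At $s=2$, each $w_v$ is a positive real number and $z_v$ runs around the full circle $|z_v|=w_v$. The integrals over the $z_v$ are therefore residues, and the remaining $n$ integrals produce the denominators $N_1\cdots N_n$. The point $B$ would end up on the slit, so we first move it to $\varphi=\delta$.

\begin{ex}\label{ex:wedge}
The wedge has one internal node $1$, with edges to $A$ and $B$. One finds $m_\Gamma=1$ for $\sigma=(1,B)$ and $m_\Gamma=-1$ for $\sigma=(B,1)$, so
\[
c_\Gamma=\lim_{\delta\to0^+}\frac1{-2\pi i}\sum_{N\ge1}\frac{e^{-2\pi i\delta N}-e^{2\pi i\delta N}}{N}=\lim_{\delta\to0^+}\Big(\frac12-\delta\Big)=\frac12 .
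\]
\end{ex}

For fixed angles, the change of $s$ is an application of Cauchy's theorem. The main work, in Section \ref{sec:conv}, is to show that the integral at $s=2$ converges absolutely and that the integral at $s=1$ is continuous in $\delta$. Theorem \ref{thm:operator} then follows from Wick's theorem. Theorem \ref{thm:hard} is independent of the other two. We attach many copies of small subgraphs to a node to concentrate it near two points of the upper half plane, and extract an Ising partition function from the resulting weights.

Several ingredients have precedents. Deforming $z$ and $\bar z$ independently goes back to Kawai--Lewellen--Tye \cite{KLT86}. Stieberger applied it to disk amplitudes, turning each interior point into two real variables \cite{Sti09}, whereas here only one real variable survives. Ordering radii and expanding in angular modes is a classical method for Feynman integrals \cite{CKT80}, and geometric series have been used for particular Kontsevich graphs \cite{Mer08,Lof15}. Our convergence criterion is a version of the power counting of Weinberg and Hepp \cite{Wei60,Hep66}. The free fields are those of the chiral de Rham complex \cite{MSV99}, and Theorem \ref{thm:operator} can be viewed as an operator counterpart of the path integral of Cattaneo--Felder \cite{CF00}.

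Theorems \ref{thm:series} and \ref{thm:operator} do not cover the harmonic propagator, which has poles along $w_v=w_u$, or the other components of the formality morphism. It would be interesting to find the correction terms needed in those cases.

\section{Kontsevich weights and forests}

We first fix conventions, which are standard, and then define the numerators $m_\Gamma$.

\subsection{Graphs and the star product}

\begin{define}
A \emph{Kontsevich graph} $\Gamma$ has internal nodes $U=\{1,\dots,n\}$, external nodes $A,B$, and for each $v\in U$ two edges $v\to v'$ and $v\to v''$, with $v,v',v''$ distinct. The edges are ordered as $1\to1',\,1\to1'',\,2\to2',\dots$
\end{define}

Let $\uhp$ be the upper half plane, let $z_v\in\uhp$ for $v\in U$, and put $z_A=0$, $z_B=1$. The logarithmic propagator and weight are
\[
\alpha_{v\to u}=\frac1{2\pi i}\dlog\frac{z_v-z_u}{\bar z_v-z_u},\qquad c_\Gamma=\int_{\uhp^n}\bigwedge_{v=1}^n\alpha_{v\to v'}\wedge\alpha_{v\to v''},
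\]
where $\uhp^n$ has its complex orientation. The harmonic propagator is the real part of $\alpha_{v\to u}$. It appears only in Section \ref{sec:hard}.

Let $\Pi^{ab}$ be a bivector field on $\R^d$. Place $f$ at $A$, $g$ at $B$, and $\Pi^{a_vb_v}$ at each $v\in U$. Let the two edges leaving $v$ act on their targets by $\partial_{a_v}$ and $\partial_{b_v}$, multiply the results, and sum over all indices. This defines $\cB_\Gamma(f,g)$, and the star product is
\begin{equation}\label{eq:star}
f\star g=fg+\sum_{n\ge1}\frac{\hbar^n}{2^nn!}\sum_\Gamma c_\Gamma\,\cB_\Gamma(f,g),
\end{equation}
the inner sum being over all graphs with internal nodes $1,\dots,n$. For both propagators the integrals converge absolutely, and $\star$ is associative when $\Pi$ is Poisson \cite{Kon03,ARTW16}.

\subsection{The forest expansion}

Consider the ordered set of independent complex variables $Y=(z_1,w_1,\dots,z_n,w_n)$. We keep $z_A=0$ and regard $z_B$ as a nonzero parameter, which is not differentiated. Put $Y_B=Y\cup\{z_B\}$, and say that $z_v$ and $w_v$ \emph{lie over} the node $v$. For an edge $e=(v\to u)$ let
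\[
\rho_e=\frac{z_v-z_u}{w_v-z_u},
\]
and define a rational function $G_\Gamma$ by
\[
\Omega_\Gamma:=\bigwedge_e\dlog\rho_e=G_\Gamma\,\bigwedge_{v=1}^n\dlog z_v\wedge\dlog w_v .
\]
It is homogeneous of degree zero in $Y_B$.

\begin{define}
A \emph{lift} of $\Gamma$ is a choice, for each edge $v\to u$, of one of the pairs $\{z_v,z_u\}$ and $\{w_v,z_u\}$. We regard it as a graph with $2n$ edges on the set $Y\cup\{z_A,z_B\}$. A lift $F$ is a \emph{forest} if it is a disjoint union of two trees, with roots $z_A$ and $z_B$.

In a forest, each $y\in Y$ has a \emph{parent} $F(y)$, its neighbour on the path to the root. Sending $y$ to the edge $\{y,F(y)\}$ gives a bijection from $Y$ to the ordered set of edges of $\Gamma$. We let $\sgn F$ be the sign of this bijection, times $-1$ for each chosen pair of the form $\{w_v,z_u\}$.
\end{define}

\begin{lem}\label{lem:forest}
We have $\displaystyle G_\Gamma=\sum_{F}\sgn F\prod_{y\in Y}\frac{y}{y-F(y)}$, summed over all forests.
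\end{lem}
\begin{proof}
Expanding $\dlog\rho_e=\dlog(z_v-z_u)-\dlog(w_v-z_u)$ gives one term for each lift. A lift that is not a forest contains a cycle or a path from $z_A$ to $z_B$, so its one-forms are linearly dependent. A forest contributes $\sgn F\bigwedge_y\dlog(y-F(y))$. Finally, $\bigwedge_y\dd(y-F(y))=\bigwedge_y\dd y$, since the change of variables is unipotent.
\end{proof}

\subsection{The numerators}

An ordering $\sigma$ tells us which of two elements of $Y_B$ comes first, provided that they lie over different nodes. This is always the case for $y$ and $F(y)$.

\begin{define}\label{def:m}
Fix $\sigma$ and $N\in\Z^n$. For a forest $F$ and $y\in Y$, let $Q_F(y)$ be the sum of the charges $q(v)$ over those $v\in U$ for which $w_v$ is $y$ or a descendant of $y$. Put
\[
\chi_F(y)=\begin{cases}
1&\text{if $F(y)=z_A$ and $Q_F(y)=0$,}\\
1&\text{if $F(y)\in Y_B$ comes before $y$ and $Q_F(y)\le0$,}\\
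-1&\text{if $F(y)\in Y_B$ comes after $y$ and $Q_F(y)>0$,}\\
0&\text{otherwise,}
\end{cases}
\]
and define
\[
m_\Gamma(\sigma,N)=\sum_F\sgn F\prod_{y\in Y}\chi_F(y).
\]
\end{define}

Suppose now that $|z_v|=|w_v|=e^{\tau_v}$ for $v\in U$ and that $|z_B|=1$, and put $\tau_B=0$. The \emph{chamber} of $\sigma$ is the region $\tau_{\sigma_0}<\dots<\tau_{\sigma_n}$. It has coordinates
\[
x_k=\exp(\tau_{\sigma_{k-1}}-\tau_{\sigma_k})\in(0,1),\qquad k=1,\dots,n,
\]
in which the measure $\dd\tau$ is $\prod_k\dd x_k/x_k$. Let $\cE$ be the set of pairs $\{y,y'\}\subset Y_B$ that occur in some lift. If $y$ comes before $y'$, then $y/y'$ is a phase times a nonempty product of consecutive $x_k$. With this convention, put
\[
D_\sigma=\prod_{\{y,y'\}\in\cE}(1-y/y').
\]

\begin{lem}\label{lem:chamber}
The following hold in the chamber of $\sigma$.
\begin{enumerate}
\item We have $G_\Gamma=x_1\cdots x_n\,P_\sigma/D_\sigma$, where $P_\sigma$ is a polynomial in the $x_k$ and the phases $(y/|y|)^{\pm1}$.
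\item If all $w_v>0$ and $z_B=e^{2\pi i\delta}$, the mean of $G_\Gamma$ over the phases of $z_1,\dots,z_n$ is
\[
\sum_{N_1,\dots,N_n\ge1}m_\Gamma(\sigma,N)\,x_1^{N_1}\cdots x_n^{N_n}\,e^{2\pi i\delta q(B)}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
A forest uses each pair at most once, so $D_\sigma G_\Gamma$ is a polynomial by Lemma \ref{lem:forest}. For (1) we must show that $G_\Gamma\to0$ as $x_k\to0$. Call $\sigma_0,\dots,\sigma_{k-1}$ inner and $\sigma_k,\dots,\sigma_n$ outer. By homogeneity, the limit amounts to multiplying the inner variables by $\epsilon\to0$. Then $\rho_{v\to u}$ tends to $1$ if $v$ is inner and $u$ is outer, tends to $z_v/w_v$ if $v$ is outer and $u$ is inner, and is unchanged otherwise. Each limit is homogeneous of degree zero in the inner and in the outer variables separately. One of these two nonempty groups does not contain $z_B$, and the corresponding columns of the matrix $(y\,\partial_y\log\rho_e)_{e,y}$ sum to zero in the limit. The determinant of this matrix is $G_\Gamma$, so (1) follows.

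For (2), use the expansions
\[
\frac y{y-y'}=\sum_{Q\le0}(y/y')^Q\quad\text{if }|y'|<|y|,\qquad \frac y{y-y'}=-\sum_{Q>0}(y/y')^Q\quad\text{if }|y'|>|y|,
\]
where for $y'=z_A$ only the term $Q=0$ is present. In the monomial $\prod_y(y/F(y))^{Q_y}$, the integer $Q_y$ is the sum of the exponents of $y$ and its descendants. Hence the coefficient of $z_B^{q(B)}\prod_{v\in U}w_v^{q(v)}$ in $G_\Gamma$ is $m_\Gamma(\sigma,N)$. As $N$ ranges over $\Z^n$, these are all the monomials of degree zero that do not involve $z_1,\dots,z_n$. Finally, $\prod_vw_v^{q(v)}=\prod_kx_k^{N_k}$, and by (1) only positive exponents $N_k$ occur.
\end{proof}

\section{Convergence on the half plane and the slit plane}\label{sec:conv}

For $1\le s\le2$, $\tau\in\R^n$, $\varphi\in[0,1]^n$ and $\delta\in[0,1]$, let $G_s(\tau,\varphi;\delta)$ be the value of $G_\Gamma$ at
\begin{equation}\label{eq:chain}
z_v=e^{\tau_v+i\pi s\varphi_v},\qquad w_v=e^{\tau_v+i\pi(s-2)\varphi_v},\qquad z_B=e^{i\pi s\delta}.
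\end{equation}
We also write $\varphi_B=\delta$. Since $\dlog z_v\wedge\dlog w_v=-2\pi i\,\dd\tau_v\wedge\dd\varphi_v$, the weight $c_\Gamma$ is the value at $\delta=0$ of
\begin{equation}\label{eq:cdelta}
c_\Gamma(\delta)=\frac1{(-2\pi i)^n}\int_{\R^n\times[0,1]^n}G_1(\tau,\varphi;\delta)\,\dd\tau\,\dd\varphi .
\end{equation}
In this section we prove that $c_\Gamma(\delta)$ is continuous and that $G_2$ is integrable. The individual forests can diverge logarithmically, so we need to exhibit cancellations between them.

\subsection{Orders of poles}

Set $z_B=1$. For a partition $\cP$ of $Y_B$, let $V_\cP\subset\C^Y$ be the affine subspace on which the variables in each block are equal. Its codimension is $c(\cP)=\sum_{C\in\cP}(|C|-1)$. The \emph{pole order} of a rational function along $V_\cP$ is the order of vanishing of its denominator minus that of its numerator.

\begin{lem}\label{lem:pole}
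The pole order of $G_\Gamma$ along $V_\cP$ is at most $c(\cP)$. It is at most $c(\cP)-1$ if some block $C$ with $|C|\ge2$ satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $C\subseteq\{w_1,\dots,w_n\}$;
\item[(ii)] the set $S=\{v\in U\mid z_v\in C\}$ is nonempty, and $w_v\in C$ for all $v\in S$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a representative of each block, taking $z_B$ for the block that contains it. As coordinates on $\C^Y$, use the representatives other than $z_B$ and the $c(\cP)$ differences $\xi_j$ between the remaining variables and their representatives. Substitute $\xi_j=\epsilon\xi_j'$. A linear factor of $\rho_e$ whose two terms lie in one block becomes $\epsilon$ times a linear form in the $\xi'_j$ of that block. Any other linear factor has a nonzero limit as $\epsilon\to0$, independent of $\xi'$. So every $\dlog\rho_e$ has a finite limit, and hence so does $\Omega_\Gamma$. The substitution has Jacobian $\epsilon^{c(\cP)}$, which proves the first claim. For the second, we show that the limit of $\Omega_\Gamma$ is zero.

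In case (i), no linear factor has both terms in $C$. The differentials $\dd\xi'_j$ belonging to $C$ therefore do not occur in the limit.

In case (ii), suppose that some edge $e=(v\to u)$ has $v\in S$ and $z_u\notin C$. Since $z_v,w_v\in C$, we get $\rho_e\to1$ and $\dlog\rho_e\to0$. If there is no such edge, all $2|S|$ edges starting in $S$ end in $S\cup\{B\}$. Their functions $\rho_e$ depend only on the $2|S|$ differences $z_v-z_B$, $w_v-z_B$ with $v\in S$, and are homogeneous of degree zero in them. In that case $\Omega_\Gamma$ vanishes identically.
\end{proof}

\subsection{Power counting with a parameter}

Write points of $\R^d\times\R$ as $(\xi,t)$, and regard $t$ as a parameter. Let $\ell_1,\dots,\ell_J$ be linear maps from $\R^d\times\R$ to Euclidean spaces, each nonzero on $\R^d\times0$. Let $P$ be a complex-valued real analytic function near the origin. For a linear subspace $L$, let $\mu(L)$ be the number of $\ell_j$ that vanish on $L$, let $\ord_LP$ be the order of vanishing of $P$ along $L$, and let $\rk L$ be the codimension of $L\cap(\R^d\times0)$ in $\R^d$.

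\begin{lem}\label{lem:power}
Suppose that
\begin{equation}\label{eq:power}
\mu(L)-\ord_LP\le\rk L-1
\end{equation}
whenever $L$ is the intersection of the kernels of one or more of the $\ell_j$. Then there are $p>1$ and a neighbourhood $W$ of $0\in\R^d$ such that $P/\prod_j|\ell_j|$ is bounded in $L^p(W,\dd\xi)$, uniformly for small $t$.
\end{lem}
\begin{proof}
Put $\eta=1-1/d$. We claim that every subspace $L$ satisfies $\mu(L)-\ord_LP\le\eta\rk L$. This is clear if $\mu(L)=0$. Otherwise, let $L'$ be the intersection of the kernels containing $L$. Then $\mu(L)=\mu(L')$, $\ord_LP\ge\ord_{L'}P$ and $\rk L\ge\rk L'$. So \eqref{eq:power} holds for $L$, and $\rk L-1\le\eta\rk L$.

Let $\Lambda$ be the finite set of linear forms consisting of the coordinates and the nonzero components of the $\ell_j$. After rescaling, we may assume that the Taylor coefficients of $P$ are absolutely summable in every basis drawn from $\Lambda$. Take a point at which $0<|\lambda|\le1$ for all $\lambda\in\Lambda$. Choose $\lambda_1,\dots,\lambda_{d+1}\in\Lambda$ successively, each of least absolute value among the forms outside the span of its predecessors. Put
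\[
r_k=|\lambda_k|,\qquad r_{d+2}=1,\qquad t_k=r_k/r_{k+1}\le1,\qquad L_k=\{\lambda_1=\dots=\lambda_k=0\}.
\]
If $\ell_j$ does not vanish on $L_{k-1}$, one of its components lies outside the span of $\lambda_1,\dots,\lambda_{k-1}$, so $|\ell_j|\ge r_k=t_k\cdots t_{d+1}$. It follows that $\prod_j|\ell_j|\ge\prod_kt_k^{\mu(L_k)}$. A monomial $\prod_k\lambda_k^{a_k}$ has absolute value $\prod_kt_k^{a_1+\dots+a_k}$, and if it occurs in $P$ then $a_1+\dots+a_k\ge\ord_{L_k}P$. Therefore
\[
\frac{|P|}{\prod_j|\ell_j|}\le C\prod_kt_k^{-\eta\rk L_k}=C\prod_k|\lambda_k|^{-\eta(\rk L_k-\rk L_{k-1})}.
\]
The differences $\rk L_k-\rk L_{k-1}$ are $0$ or $1$, and the $d$ forms for which they are $1$ restrict to a basis of linear forms on $\R^d\times0$.

Thus $|P|/\prod_j|\ell_j|$ is bounded by a finite sum of functions $C|\lambda^{(1)}\cdots\lambda^{(d)}|^{-\eta}$, where for each fixed $t$ the $\lambda^{(k)}$ are affine coordinates on $\R^d$. By continuity, the bound holds near the origin wherever the $\ell_j$ are nonzero. Any $p>1$ with $p\eta<1$ now works.
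\end{proof}

\subsection{Integrability}

\begin{prop}\label{prop:conv}
The function $G_1(\,\cdot\,;\delta)$ is integrable for $0\le\delta\le1$, and $c_\Gamma(\delta)$ is continuous on $[0,1]$. The function $G_2(\,\cdot\,;\delta)$ is integrable for $0<\delta<1$.
\end{prop}
\begin{proof}
Fix $s\in\{1,2\}$ and an ordering $\sigma$. By Lemma \ref{lem:chamber}, the integral over the chamber is the integral of $P_\sigma/D_\sigma$ over $(x,\varphi)\in[0,1]^{2n}$. Fix a point $o=(x,\varphi,\delta)$ of the closed cube $[0,1]^{2n+1}$, with $0<\delta<1$ if $s=2$. We show that $P_\sigma/D_\sigma$ is bounded in some $L^p$ with $p>1$ near $o$, uniformly in $\delta$. The proposition then follows from compactness and Vitali's convergence theorem.

\emph{Linearizing the singularities.} As local coordinates centred at $o$, take $\log(x_k/x_k(o))$ if $x_k(o)>0$, take $x_k$ if $x_k(o)=0$, and take $\dot\varphi_v=\varphi_v-\varphi_v(o)$. The coordinate $\dot\varphi_B$ is the parameter. Put $\vartheta(z_v)=\pi s\dot\varphi_v$ and $\vartheta(w_v)=\pi(s-2)\dot\varphi_v$.

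Call distinct variables $y,y'\in Y_B$, lying over $v$ and $u$, \emph{close} if $y/y'=1$ at $o$. In that case every $x_k$ between $v$ and $u$ equals $1$ at $o$. So $\tau_v-\tau_u$ is linear in the local coordinates, and
\[
\log(y/y')=\tau_v-\tau_u+i\big(\vartheta(y)-\vartheta(y')\big).
\]
For close variables, define the linear map
\[
\ell_{yy'}=\begin{cases}\big(\tau_v-\tau_u,\ \vartheta(y)-\vartheta(y')\big)&\text{if both are $z$'s or both are $w$'s,}\\
\big(\tau_v-\tau_u,\ \vartheta(y),\ \vartheta(y')\big)&\text{otherwise.}\end{cases}
\]
If $w_v$ and $z_u$ are close, then $(2-s)\varphi_v+s\varphi_u\in\{0,2\}$ at $o$. This forces
\begin{equation}\label{eq:bdry}
\varphi_u(o)\in\{0,1\},\qquad\text{and}\qquad\varphi_v(o)=\varphi_u(o)\ \text{ if }s=1 .
\end{equation}
In particular $\vartheta(w_v)\vartheta(z_u)\le0$ on the cube. Hence, for all close pairs, $|1-y/y'|$ is at least a constant times $|\ell_{yy'}|$ on the cube near $o$. The other factors of $D_\sigma$ do not vanish at $o$. It remains to check \eqref{eq:power} for $P_\sigma$ and the maps $\ell_{yy'}$ of the close pairs in $\cE$.

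\emph{The partition attached to a subspace.} Let $L$ be an intersection of one or more of their kernels. Write $y\sim y'$ if $y=y'$, or if $y,y'$ are close and $\ell_{yy'}$ vanishes on $L$. This is an equivalence relation on $Y_B$. Let $\cP$ be the corresponding partition, which has a block with at least two elements.

The subspace $L$ is not contained in any hyperplane $x_k=0$, since no $\ell_{yy'}$ involves the coordinates with $x_k(o)=0$. Away from these hyperplanes, the map to $\C^Y$ with components $y/z_B$ is analytic, and it sends $L$ into $V_\cP$. Write $G_\Gamma$ as a polynomial divided by $\prod_{\cE}(y-y')$. Exactly $\mu(L)$ factors of this denominator vanish on $V_\cP$, and the numerator pulls back to $P_\sigma$ times a nonvanishing analytic function. Therefore
\begin{equation}\label{eq:mu}
\mu(L)-\ord_LP_\sigma\ \le\ \text{the pole order of $G_\Gamma$ along $V_\cP$}.
\end{equation}
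For fixed $\delta$, the forms $\dlog z_v,\dlog w_v$ are linearly independent over $\C$ on the domain \eqref{eq:chain}. So the complexified differential of our map is an isomorphism. The part of $L$ with $\dot\varphi_B=0$ thus has real dimension at most $\dim_\C V_\cP$, that is,
\begin{equation}\label{eq:rk}
c(\cP)\le\rk L .
\end{equation}

\emph{Gaining one order.} By \eqref{eq:mu} and \eqref{eq:rk}, we are done if a block satisfies (i) or (ii) of Lemma \ref{lem:pole}. The definitions and \eqref{eq:bdry} give three implications for $u,v\in U$:
\begin{enumerate}
\item[(a)] if $w_v\sim z_u$, then $w_u\sim z_u$;
\item[(b)] if $w_v\sim z_B$, then $\delta(o)\in\{0,1\}$, hence $s=1$ and $z_v\sim w_v$;
\item[(c)] if $z_v\sim z_u$, then $w_v\sim w_u$.
\end{enumerate}
Suppose that a block with at least two elements contains some $w_v$. If it contains no $z$, it satisfies (i). Otherwise it satisfies (ii), by (a) and (b).

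In the remaining case, every $w_v$ is a block by itself. By (c), the only block with more than one element has the form $\{z_v,z_B\}$. The pole order is then at most $c(\cP)=1$. On the other hand $\rk L\ge2$, because $\tau_v$ and $\dot\varphi_v-\dot\varphi_B$ both vanish on $L$. So \eqref{eq:power} holds in this case too.
\end{proof}

\section{Evaluating the weights}

\subsection{Opening the half plane}

\begin{prop}\label{prop:open}
For $0<\delta<1$, the functions $G_1(\,\cdot\,;\delta)$ and $G_2(\,\cdot\,;\delta)$ have the same integral.
\end{prop}
\begin{proof}
By Proposition \ref{prop:conv} and Fubini's theorem, it suffices to compare the integrals over $\tau$ for fixed $\varphi$. We may assume that $\varphi_1,\dots,\varphi_n,\delta$ are distinct points of $(0,1)$. Let $\Phi(\zeta)$ be the meromorphic function on $\C^n$ obtained from $G_\Gamma$ by putting $z_v=e^{\zeta_v}$, $w_v=e^{\zeta_v-2\pi i\varphi_v}$ and $z_B=1$. By homogeneity,
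\[
G_s(\tau,\varphi;\delta)=\Phi(\tau+is\nu),\qquad\text{where }\nu_v=\pi(\varphi_v-\delta).
\]
For distinct nodes $v\in U$ and $u\in U\cup\{B\}$, the ratios $z_u/z_v$ and $z_u/w_v$ have arguments
\[
\pi s(\varphi_u-\varphi_v)\qquad\text{and}\qquad\pi s\varphi_u+\pi(2-s)\varphi_v .
\]
For $1\le s\le2$, the first is nonzero and less than $2\pi$ in absolute value, and the second lies in $(0,2\pi)$. So all $D_\sigma$ are bounded away from zero when $\operatorname{Im}\zeta$ lies in a small neighbourhood of the segment from $\nu$ to $2\nu$. On this tube $\Phi$ is holomorphic, and Lemma \ref{lem:chamber}(1) gives
\[
|\Phi|\le C\,x_1\cdots x_n\le C\exp\big(-\max_v|\tau_v|\big).
\]
By Cauchy's theorem, $\int_{\R^n}\Phi(\tau+is\nu)\,\dd\tau$ does not depend on $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}]
Let $0<\delta<1$. By Proposition \ref{prop:open}, $(-2\pi i)^nc_\Gamma(\delta)$ is the integral of $G_2$. Since $G_2$ is integrable, its integral over a chamber is the limit as $r\to1^-$ of the integrals over $x\in(0,r)^n$. At $s=2$, the integral over $\varphi$ is the mean computed in Lemma \ref{lem:chamber}(2). The coefficients of that series are bounded, so we may integrate it term by term, using $\int_0^rx^{N}\,\dd x/x=r^N/N$. Now sum over $\sigma$ and let $\delta\to0^+$. By Proposition \ref{prop:conv}, $c_\Gamma(\delta)$ tends to $c_\Gamma$.
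\end{proof}

\begin{remark}
The side from which $\delta$ approaches $0$ matters. Since the series is periodic in $\delta$, the limit from the other side is $c_\Gamma(1)$. There $z_B=-1$ lies to the left of $z_A$, so we obtain the weight of $\Gamma$ with $A$ and $B$ interchanged. The commutator $f\star g-g\star f$ is thus the jump of a Fourier series.
\end{remark}

\subsection{The residue form}

For calculations it is convenient to sum the series in Lemma \ref{lem:chamber}(2). Let $v_1,\dots,v_n$ be the internal nodes, listed in the order $\sigma$. Let $Y_k=\{0,w_{v_1},\dots,w_{v_{k-1}}\}$, with $z_B$ adjoined if $B$ comes before $v_k$. Put
\[
R_\sigma=\sum_{y_1\in Y_1,\dots,y_n\in Y_n}\ \Res_{z_{v_n}=y_n}\cdots\Res_{z_{v_1}=y_1}\ \frac{G_\Gamma}{\prod_{v\in U}z_vw_v}.
\]
Let $\Delta_\sigma\subset\R^n$ be the cell $0<w_{\sigma_0}<\dots<w_{\sigma_n}$, where $w_B=1$.

\begin{prop}\label{prop:residue}
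The form $R_\sigma\,\dd w_1\wedge\dots\wedge\dd w_n$ is an integer combination of wedge products of the forms $\dlog w_v$, $\dlog(w_v-z_B)$ and $\dlog(w_v-w_u)$. With $z_B=e^{2\pi i\delta}$, we have
\[
c_\Gamma=\frac1{(-2\pi i)^n}\lim_{\delta\to0^+}\sum_\sigma\int_{\Delta_\sigma}R_\sigma\,\dd w_1\cdots\dd w_n,
\]
and each integral converges absolutely for $0<\delta<1$.
\end{prop}
\begin{proof}
Integrate a term $\prod_y(y-F(y))^{-1}$ over the circles $|z_v|=w_v$, in the order $v_1,\dots,v_n$. Taking a residue contracts an edge of $F$, and leaves, up to sign, the analogous product for the contracted forest. The first $k-1$ contractions substitute only elements of $Y_k$, so they never create a pole at $z_{v_k}=w_{v_k}$. Hence the poles inside the $k$th circle lie in $Y_k$, and there are none on it. This proves the first claim and shows that $\int G_2\,\dd\varphi=w_1\cdots w_nR_\sigma$. The rest follows from Propositions \ref{prop:conv} and \ref{prop:open}.
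\end{proof}

\begin{ex}
The single ladder rung has $(1',1'')=(A,2)$ and $(2',2'')=(1,B)$, and
\[
\frac{G_\Gamma}{z_1w_1z_2w_2}=\frac{z_B\,(w_1-z_1)(w_2-z_2)}{z_1(z_1-z_2)(z_2-z_B)\;w_1(w_1-z_2)(w_2-z_1)(w_2-z_B)} .
\]
The residues vanish or cancel unless $\sigma=(1,2,B)$, where $R_\sigma=-1/((z_B-w_1)w_2)$. Hence $c_\Gamma=-\zeta(2)/(2\pi i)^2=1/24$.

More generally, let $(2',2'')=(1,3)$ and $(v',v'')=(A,v+1)$ for $v\neq2$, where $n+1$ stands for $B$. Only $\sigma=(1,\dots,n,B)$ contributes, with
\[
R_\sigma=\frac{(-1)^{n-1}}{(z_B-w_1)w_2\cdots w_n}.
\]
So $m_\Gamma(\sigma,N)=(-1)^{n-1}$ if $N_1=\dots=N_n$, and it is zero otherwise. We get $c_\Gamma=-\zeta(n)/(2\pi i)^n$, in agreement with \cite{Rit24}.
\end{ex}

\section{Summing over graphs}\label{sec:fock}

We now define the operators in \eqref{eq:H} and prove Theorem \ref{thm:operator}.

\subsection{The Fock space}

\begin{define}
Let $\cF$ be the free supercommutative algebra over $C^\infty(\R^d,\C)$ on even generators $\gamma^a_k,\beta_{a,k}$ and odd generators $\theta^a_k,\psi_{a,k}$, for $1\le a\le d$ and $k\ge1$. A generator with index $k$ has \emph{energy} $k$. Let $\cF_N$ be the part of energy $N$, and let $E$ act on it by $N$. Writing $X^a$ for the coordinates on $\R^d$, define
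\begin{align*}
\gamma^a(z)&=X^a+\sum_{k\ge1}\Big(z^k\gamma^a_k-z^{-k}\frac{\partial}{\partial\beta_{a,k}}\Big),&
\theta^a(z)&=\sum_{k\ge1}\Big(z^k\theta^a_k+z^{-k}\frac{\partial}{\partial\psi_{a,k}}\Big),\\
\beta_a(z)&=\partial_a+\sum_{k\ge1}\Big(z^k\beta_{a,k}+z^{-k}\frac{\partial}{\partial\gamma^a_k}\Big),&
\psi_a(z)&=\sum_{k\ge1}\Big(z^k\psi_{a,k}+z^{-k}\frac{\partial}{\partial\theta^a_k}\Big).
\end{align*}
\end{define}

A smooth function of $\gamma(z)$ is defined by its Taylor series at $X$. \emph{Normal ordering} moves all derivatives, including $\partial_a$, to the right of all multiplication operators, as if they supercommuted. Put
\[
O(z,w)=\no{\Big(\Pi^{ab}(\gamma(z))\,\beta_a(z)+(\partial_c\Pi^{ab})(\gamma(z))\,\theta^c(z)\big(\psi_a(z)-\psi_a(w)\big)\Big)\beta_b(w)},
\]
so that $H=[z^0]\,O(z,1)$. Only finitely many terms of $O(z,w)$ or $\hat g(z)$ contribute to each component $\cF_N\to\cF_{N'}$. A product of such operators means the sum over all intermediate energies. The proof below shows that the sums in Theorem \ref{thm:operator} converge absolutely for $r<1$, at each order in $\hbar$.

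\subsection{Wick contractions}

\begin{lem}\label{lem:wick}
Let $T_v=O(z_v,w_v)$ for $v\in U$, and let $T_B=\hat g(z_B)$. For every ordering $\sigma$,
\[
\pr_0T_{\sigma_n}\cdots T_{\sigma_0}f=\Big(-\frac12\Big)^n\sum_\Gamma G_\Gamma\,\cB_\Gamma(f,g),
\]
as power series in the coordinates $x_k$ of the chamber of $\sigma$.
\end{lem}
\begin{proof}
Put $\kappa(y,y')=y/(y-y')$ and $\kappa_{vu}=\kappa(z_v,z_u)-\kappa(w_v,z_u)$. Then
\[
\dlog\rho_{v\to u}=\kappa(z_v,z_u)\dlog z_v-\kappa_{vu}\dlog z_u-\kappa(w_v,z_u)\dlog w_v,
\]
where the middle term is absent if $u$ is external. In $\Omega_\Gamma$, the form $\dlog w_v$ must come from one of the two edges leaving $v$. Exchanging these edges changes the sign of both $\Omega_\Gamma$ and $\cB_\Gamma$. In the sum over $\Gamma$, we may therefore take $\dlog w_v$ from the second edge and multiply by $2$. The first edges then give an $n\times n$ determinant. Expanding it over permutations, we find
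\begin{equation}\label{eq:det}
\Big(-\frac12\Big)^n\sum_\Gamma G_\Gamma\cB_\Gamma=\sum_\Gamma\cB_\Gamma\prod_{v\in U}\kappa(w_v,z_{v''})\sum_{\mathcal C}(-1)^{|\mathcal C|}\prod_{v\text{ on }\mathcal C}\kappa_{vv'}\prod_{v\text{ not on }\mathcal C}\kappa(z_v,z_{v'}),
\end{equation}
where $\mathcal C$ runs over the sets of cycles of the map $v\mapsto v'$.

We compute the left side of the lemma by Wick's theorem. The geometric series in the proof of Lemma \ref{lem:chamber} give the following contractions, in whichever order the two operators stand:
\[
\big\langle\beta_a(y)\,\gamma^c(z_u)\big\rangle=\delta_a^c\,\kappa(y,z_u),\qquad\big\langle(\psi_a(z_v)-\psi_a(w_v))\,\theta^c(z_u)\big\rangle=\delta_a^c\,\kappa_{vu},
\]
with the usual sign when odd fields are exchanged. There are no other contractions, and there are none within a single $T_v$. After applying the product to $f$ and projecting by $\pr_0$, an uncontracted $\gamma$ becomes $X$ and an uncontracted odd field gives zero. An uncontracted $\beta_a(y)$ acts on $f$ by $\partial_a$, with coefficient $1=\kappa(y,z_A)$.

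So the field $\beta_b(w_v)$ differentiates the function at some other node $v''$, with coefficient $\kappa(w_v,z_{v''})$. If we take the first summand of $T_v$, then $\beta_a(z_v)$ likewise differentiates the function at a node $v'$, with coefficient $\kappa(z_v,z_{v'})$. The nodes where we take the second summand must be contracted with one another in cycles. A contraction from $v$ to $v'$ contributes $\kappa_{vv'}$ and turns the derivative $\partial_c$ at $v'$ into $\partial_{a_v}$. Each cycle of odd fields contributes a factor $-1$. The terms with $v'=v''$ vanish because $\Pi$ is antisymmetric, and the remaining terms are exactly those of \eqref{eq:det}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:operator}]
We have $O(z,w)=w^EO(z/w,1)w^{-E}$, so $[z^0]\,O(z,w)=w^EHw^{-E}$. Let $H_k=H$ if $\sigma_k\in U$, and let $H_k=\hat g(e^{2\pi i\delta})$ if $\sigma_k=B$. Take the constant term in $z_1,\dots,z_n$ in Lemma \ref{lem:wick}. By Lemma \ref{lem:chamber}(2),
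\[
\pr_0H_nx_n^EH_{n-1}\cdots H_1x_1^EH_0f=\Big(-\frac12\Big)^n\sum_\Gamma\cB_\Gamma(f,g)\sum_{N_1,\dots,N_n\ge1}m_\Gamma(\sigma,N)\,e^{2\pi i\delta q(B)}\prod_kx_k^{N_k}.
\]
Replace each $x_k^{N_k}$ by $r^{N_k}/N_k$, or by zero if $N_k=0$. The right side then converges absolutely for $r<1$. If $B=\sigma_j$, the left side becomes
\[
\pr_0(HS_r)^{n-j}\,\hat g(e^{2\pi i\delta})\,(S_rH)^jf,
\]
and each $j$ arises from $n!$ orderings. Sum over $\sigma$ and multiply by $(\hbar/2\pi i)^n/n!$. The left side becomes the term of order $\hbar^n$ in the operator of Theorem \ref{thm:operator}. By Theorem \ref{thm:series}, the right side tends to the term of order $\hbar^n$ in \eqref{eq:star}. At order zero, $\pr_0\hat g(z)f=fg$.
\end{proof}

\section{The complexity of the weights}\label{sec:hard}

In this section $\alpha$ is either the harmonic or the logarithmic propagator. The graphs that we construct have the same weight for both.

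\subsection{Functions produced by subgraphs}

If a node has no incoming edges, integrating it out leaves a function of its two targets. The functions that we need are well known, and we derive them to fix the signs. For $p,q\in\uhp$ and $X\in\{A,B\}$, let
\[
K(p,q)=\frac1\pi\arctan\frac{\operatorname{Re}q-\operatorname{Re}p}{\operatorname{Im}p+\operatorname{Im}q},\qquad\phi_X(p)=\frac1\pi\arg(p-z_X).
\]

\begin{lem}\label{lem:gadget}
For distinct $p,q\in\uhp$ and a polynomial $f$, we have
\begin{align*}
\int_{z\in\uhp}\alpha_{z\to p}\wedge\alpha_{z\to q}&=K(p,q),\\
\int_{z\in\uhp}f(\phi_X(z))\,\alpha_{z\to X}\wedge\alpha_{z\to p}&=\int_{\phi_X(p)}^1f(\phi)\,\dd\phi-\int_0^1\phi f(\phi)\,\dd\phi .
\end{align*}
\end{lem}
\begin{proof}
On the line $\operatorname{Im}z=y$, the integral of $1/((z-p)(\bar z-q))$ is $2\pi i/(q-p+2iy)$ if $y>\operatorname{Im}p$, and is zero if $y<\operatorname{Im}p$. Integrating over $y$ shows that the first integral, for the logarithmic propagator, is
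\[
\frac{\log(p-\bar q)-\log(q-\bar p)}{2\pi i}=K(p,q).
\]
The harmonic propagator is obtained by adding $\dd g_p$, where $g_p(z)=-\frac1{2\pi i}\log\big|\frac{z-p}{\bar z-p}\big|$. The function $g_p$ vanishes on $\R\cup\{\infty\}$. By Stokes' theorem, the integral changes by $g_q(p)-g_p(q)=0$.

For the second formula, note that $\alpha_{z\to X}=\dd\phi_X$ for both propagators. On the ray $\phi_X(z)=\phi$, the ratio $(z-p)/(\bar z-p)$ has modulus $1$ at both ends. Its argument increases by $2\pi\phi$ if $\phi<\phi_X(p)$, and by $2\pi(\phi-1)$ if $\phi>\phi_X(p)$. Integrating along the rays first gives the result, with a minus sign from the orientation.
\end{proof}

Put $a=2\phi_A-1$ and $b=2\phi_B-1$. These coordinates identify $\uhp$ with the triangle $T=\{-1<a<b<1\}$, and $\alpha_{p\to A}\wedge\alpha_{p\to B}=\frac14\dd a\wedge\dd b$. Consider a directed path of new nodes ending at $p$, each with its first edge going to $A$. We integrate it out by iterating the second formula of Lemma \ref{lem:gadget}, starting from $f=1$. Paths with one, two and three new nodes give
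\[
-\frac a2,\qquad\frac{3a^2-1}{24},\qquad\frac{a(1-a^2)}{48}.
\]
The same holds for $B$ and $b$. Attaching six suitable paths to $p$ therefore produces a nonzero rational multiple of either of the functions
\[
h(a,b)=108\,a^2(1-a^2)^2\,b^4(1-b^2)^2,\qquad h'(a,b)=h(-b,-a).
\]
On the closure of $T$ we have $0\le h\le1$. Equality $h=1$ holds only at the two interior points $p_\pm$ with $(a,b)=(\pm1/\sqrt3,\,1/\sqrt2)$, and near each of them
\begin{equation}\label{eq:hess}
-\log h=9(\Delta a)^2+16(\Delta b)^2+\text{higher order terms}.
\end{equation}
The maxima of $h'$ are the mirror images $p'_\pm=1-\bar p_\pm$.

\subsection{Extracting a finite sum}

Choose $h_1,\dots,h_m\in\{h,h'\}$, and let $\Psi(p_1,\dots,p_m)$ be a product of $l$ factors $K(p_j,p_{j'})$ with $j\ne j'$. Let $Z$ be the sum of $\Psi$ over the $2^m$ points at which each $p_j$ is a maximum of $h_j$.

\begin{lem}\label{lem:extract}
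Given an oracle for the problem in Theorem \ref{thm:hard}, one can compute $Z$ to within $2^{-k}$ in time polynomial in $m+l+k$.
\end{lem}
\begin{proof}
Take $m$ nodes with edges to $A$ and $B$. Attach one node for each factor of $\Psi$, and attach $M$ copies of the paths producing $h_j$ to the $j$th node. This graph has no directed cycles and has $O(l+mM)$ nodes. Its weight is
\[
I(M)=\int_{T^m}\Psi\prod_jh_j(p_j)^M\,\dd a_j\,\dd b_j
\]
times a known nonzero rational number with $O(mM)$ digits.

By the Morse lemma, there are real analytic coordinates $\xi\in\R^2$ near each maximum in which $h$ or $h'$ equals $e^{-|\xi|^2}$. By \eqref{eq:hess}, $\dd a\,\dd b=\frac1{12}\dd\xi$ at $\xi=0$. Fix $\epsilon>0$ so small that $\{h\ge e^{-\epsilon^2}\}$ and $\{h'\ge e^{-\epsilon^2}\}$ consist of the discs $|\xi|\le\epsilon$. We also require that the Jacobians and $K$ extend to bounded holomorphic functions on the polydiscs of radius $2\epsilon$. The set $\{\prod_jh_j\ge e^{-\epsilon^2}\}$ then consists of $2^m$ balls $|\xi|\le\epsilon$ in $\R^{2m}$. Its complement contributes at most $2^me^{-\epsilon^2M}$ to $I(M)$.

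On each ball the integrand is $F(\xi)e^{-M|\xi|^2}$, where $F$ is holomorphic on the polydisc of radius $2\epsilon$ and bounded there by $C^{m+l}$. Here $C$ is an absolute constant. By Cauchy's estimate on complex lines, the part of $F$ of degree $j$ is at most $C^{m+l}(|\xi|/2\epsilon)^j$. Extend $F$ by zero outside the ball. It then differs from its Taylor polynomial of degree $2R-1$ by at most $2C^{m+l}(|\xi|/\epsilon)^{2R}$ on all of $\R^{2m}$. Moreover,
\[
\Big(\frac M\pi\Big)^m\int_{\R^{2m}}|\xi|^{2R}e^{-M|\xi|^2}\,\dd\xi=\frac{m(m+1)\cdots(m+R-1)}{M^R}.
\]
So there is a polynomial $Q$ of degree less than $R$, with $Q(0)=12^{-m}Z$, such that for all $M\ge1$
\[
\Big|\Big(\frac M\pi\Big)^mI(M)-Q\Big(\frac1M\Big)\Big|\le2^{m+1}C^{m+l}\Big(\frac{m+R}{\epsilon^2M}\Big)^R+M^me^{-\epsilon^2M}.
\]
For any $M_0$, Lagrange interpolation gives
\[
Q(0)=\sum_{j=1}^R\frac{(-1)^{R-j}j^R}{j!\,(R-j)!}\,Q\Big(\frac1{jM_0}\Big),
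\]
and the absolute values of the coefficients sum to at most $(2e)^R$. Take $R=C_1(m+l+k)$ and $M_0=C_1R^2$, where $C_1$ is a large absolute integer. Replacing each $Q(1/M)$ by $(M/\pi)^mI(M)$ then determines $Z$ with error less than $2^{-k-1}$. This uses $R$ graphs of polynomial size, whose weights are needed to polynomially many digits.
\end{proof}

\subsection{Counting cuts}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Consider a simple graph with vertex set $\mathsf V$ and edge set $\mathsf E$. Let $n_j$ be the number of maps $\mathsf V\to\{\pm\}$ under which exactly $j$ edges have ends of different sign. These numbers determine the Ising partition function and the number of maximum cuts, so computing them is $\#\mathsf P$-hard \cite{JS93}. We encode them in a sum $Z$ as above.

For each $v\in\mathsf V$, take two points $p_v,p_v^*$ carrying the function $h$. For each $e\in\mathsf E$, take two points $p_e,p_e^*$ carrying $h'$. Include in $\Psi$ the factor $K(p,p^*)^2$ for each of these pairs. It vanishes if the two points sit at the same maximum, and otherwise equals $K(p_+,p_-)^2$. So each pair has two states, which we label by the sign of its first point. For each edge $e=uv$, also include the factor
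\[
\big(K(p_u,p_e)\,K(p_u^*,p_e^*)\,K(p_v,p_e^*)\,K(p_v^*,p_e)\big)^{2c},\qquad c=|\mathsf V|+2 .
\]
The matrix $K_{st}=K(p_s,p'_t)$ is symmetric. From $p_+\approx-1.728+1.352i$ and $p_-\approx0.388+0.303i$, we get $K(p_+,p_-)\ne0$ and
\[
\pi K_{++}\approx1.025,\qquad\pi K_{--}\approx0.354,\qquad\pi K_{+-}\approx0.955 .
\]
Hence $\lambda_0=(K_{++}K_{--})^2$ and $\lambda_1=K_{+-}^4$ satisfy $\lambda_1>4\lambda_0>0$. Summing the factor of $e$ over the two states of $e$ gives $2\lambda_0^c\lambda_1^c$ if $u$ and $v$ have the same sign, and $\lambda_0^{2c}+\lambda_1^{2c}$ otherwise. Therefore
\[
Z=K(p_+,p_-)^{2|\mathsf V|+2|\mathsf E|}\,(2\lambda_0^c\lambda_1^c)^{|\mathsf E|}\sum_jn_j\lambda^j,\qquad\lambda=\frac{\lambda_0^{2c}+\lambda_1^{2c}}{2\lambda_0^c\lambda_1^c}>2^{|\mathsf V|+3}.
\]
The constants $K(p_+,p_-)$ and $K_{st}$ are values of elementary functions, so their digits can be computed in polynomial time. By Lemma \ref{lem:extract}, we can thus compute both $\lambda$ and $\sum_jn_j\lambda^j$ to any polynomial number of digits. The $n_j$ are nonnegative integers with sum $2^{|\mathsf V|}<\lambda/8$. They can therefore be recovered one at a time by division and rounding, starting from $j=|\mathsf E|$.
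\end{proof}

\end{document}
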